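\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Threshold and velocity of soliton mediated folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the toy model of soliton mediated protein folding, in which a sine-Gordon
kink carries a field of asymmetric double wells into its ground state. We prove that an
exact self-sustained folding wave exists whenever the coupling exceeds an explicit
threshold, for any inertia and any positive damping of the conformation field. The
threshold is sharp when that field is overdamped. For weak coupling we follow the field
equations for all time, from an arbitrary pattern of unfolded sites. Almost every site
folds, and the motion of the kink is set by an explicit hysteresis force. If cells of
length $a$ are initially folded at random with probability $q$, the mean velocity is
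positive if and only if $qe^{4a}<1$. Otherwise the kink advances as $t^{\zeta+o(1)}$,
with $\zeta=\ln(1/q)/(4a)$.
\end{abstract}

Solitons have been discussed as carriers of energy along proteins since the work of
Davydov \cite{Davydov}. Caspi and Ben-Jacob \cite{CB1} proposed that they also drive
folding: a passing soliton lifts the local conformation over a barrier, and is repaid
from the energy this releases. Their simulations of a sine-Gordon kink coupled to double
wells showed steady propagation against dissipation, from both ordered and disordered
initial states. Related models use a nonlinear Schr\"odinger soliton or other couplings
\cite{CB2,Berloff,Januar}; see \cite{Review} for a review. To our knowledge, the evidence
for sustained folding has remained numerical.

In this paper we prove that the mechanism works in the model of \cite{CB1}, find its
threshold and its velocity, and show that disorder can destroy the steady velocity
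without stopping the folding. Existing results on fronts do not cover this model.
The power balance for driven kinks \cite{MS} and for transition waves in bistable
lattices \cite{Nadkarni} constrains a wave which is assumed to exist. The existence and
stability theory for damped scalar fronts \cite{Fiore,GJ} has the energy bias in the
propagating field itself. Recent work on fronts coupled to a non-diffusing hysteretic
variable \cite{Hou} rests on a comparison principle. Here the kink joins two equivalent
vacua, the wells interact only through the kink, and no comparison principle is
available. Our tools are classical: shooting, the tracking of slowly moving equilibria
\cite{Tikhonov}, and modulation about a kink \cite{MS,Stuart}.

The equations of motion of \cite{CB1} are
\begin{align}
 \theta_{tt}+\alpha\theta_t&=\theta_{xx}-g(\phi)\sin\theta,
 & g(\phi)&=1+\lambda(\phi^2-1), \label{th}\\
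 m\phi_{tt}+\beta\phi_t&=-W_\phi(\phi,h(\theta)),
 & h(\theta)&=2\lambda(1-\cos\theta), \label{ph}
\end{align}
with $W(\phi,h)=V(\phi)+h\phi^2/2$ and
\begin{equation}
 V=\varepsilon(\phi-b)^2\left(\phi^2+\tfrac23b\phi+\tfrac13b^2-2\right),\qquad
 V'=4\varepsilon(\phi-b)(\phi^2-1).
\end{equation}
In the notation of \cite{CB1}, $\lambda=\Lambda/(1+\Lambda)$, $b=-\delta$,
$\alpha=\Gamma_\theta$ and $\beta=\Gamma_\phi$. (The term $b^2/3$ is misprinted in the
preprint; the form above is the one that gives its equations of motion.) We take
$0<b<1$, $\varepsilon,m,\beta>0$ and $\alpha\ge0$. The unfolded state $\phi=1$ lies above
the folded state $\phi=-1$ by $\Delta E=16\varepsilon b/3$. The barrier at $\phi=b$ lies
above the unfolded state by $B=\varepsilon(1-b)^3(3+b)/3$. The letter $C$ stands for
positive constants which may change from line to line.

First, consider one site under a constant load $h\ge0$. Its equilibria solve
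\[
 h=A(\phi)\equiv4\varepsilon(1-\phi^2+b\phi-b/\phi),
\]
and at an equilibrium $W_{\phi\phi}=-\phi A'(\phi)$. On $\phi<0$ the function $A$
increases, so there is always one negative equilibrium $\phi_-(h)\in[-1,0)$, a
nondegenerate minimum. On $\phi>0$ it is strictly concave and vanishes at $b$ and $1$.
Its maximum $h_c$ is attained at $p\in(b,1)$, where
\begin{equation}
 2p^3=b(1+p^2),\qquad
 \lambda_c\equiv\frac{h_c}{4}=\varepsilon\,\frac{(1-p^2)^2}{1+p^2}. \label{lc}
\end{equation}
For $h<h_c$ there are also a maximum $\phi_0(h)\in[b,p)$ and a nondegenerate minimum
$\phi_+(h)\in(p,1]$. They merge at $h_c$. The three roots add up to $b$, so
\begin{equation}
 \phi_-^2-\phi_+^2=(\phi_0-b)(\phi_+-\phi_-). \label{gap}
\end{equation}
This is positive on $(0,h_c]$, and vanishes linearly at $h=0$. It follows that a slow
cycle of the load through $h_c$ extracts positive work from the site:
\begin{equation}
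 F_*=\frac12\int_0^{h_c}(\phi_-^2-\phi_+^2)\,dh
 =\frac{\varepsilon}{3}\left[16b-(3p-b)^4\right]>0. \label{F}
\end{equation}
To evaluate the integral, use $dW(\phi_\pm,h)/dh=\phi_\pm^2/2$. This gives $\Delta E$
minus the drop in $W$ between the two branches at $h_c$. The drop is
$\varepsilon(3p-b)^4/3$, because
$W_\phi(\phi,h_c)=4\varepsilon(\phi-p)^2(\phi-b+2p)$.

We need three properties of the equation $m\ddot\phi+\beta\dot\phi=-W_\phi(\phi,h(t))$
under a variable load $h(t)\in[0,4\lambda]$.

(a) \emph{Solutions which start in a bounded set stay in a bounded set, independent of
the load.} Indeed, the function
$E=\frac m2\dot\phi^2+V+\frac{\beta}{2m}(m\phi\dot\phi+\frac\beta2\phi^2)$ is coercive,
and since $V$ is quartic,
\[
 \dot E=-\tfrac\beta2\dot\phi^2-h\phi\dot\phi-\tfrac{\beta}{2m}(\phi V'+h\phi^2)
 \le C-E/C .
\]
All solutions below lie in one such set.

(b) \emph{Let $\bar\phi$ be the branch $\phi_-$ over $[0,4\lambda]$, or the branch
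$\phi_+$ over $[0,h_1]$ with $h_1<h_c$. For a $C^1$ reference load $\bar h(t)$ in that
interval put $D=|\phi-\bar\phi(\bar h)|+|\dot\phi|$ and $J=|h-\bar h|+|d\bar h/dt|$.
There are $r,\omega>0$ such that, if $D(t_0)\le r$ and $J\le r$ from $t_0$ on, then}
\begin{equation}
 D(t)\le Ce^{-\omega(t-t_0)}D(t_0)+C\int_{t_0}^te^{-\omega(t-s)}J(s)\,ds. \label{track}
\end{equation}
To see this, let $\psi=\phi-\bar\phi(\bar h)$ and
\[
 L=\tfrac m2\dot\phi^2+W(\phi,\bar h)-W(\bar\phi,\bar h)
 +\nu\left(m\psi\dot\phi+\tfrac\beta2\psi^2\right).
\]
For small $\nu>0$ and small $D$, the function $L$ is comparable to $D^2$, and
\[
 \dot L=-(\beta-\nu m)\dot\phi^2-\nu\psi W_\phi(\phi,\bar h)+O(JD)
 \le-2\omega L+CJ\sqrt L .
\]
This is a linear inequality for $\sqrt L$. It keeps $D$ small when $r$ is small, and it
gives (\ref{track}). From now on $r$ is the radius for the branch $\phi_-$, taken smaller
than $p/2$.

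(c) \emph{Let $h_0\ge h_c$ and $s>0$. There are $\tau,r'>0$ with the following property.
If $|h-h_0|\le r'$ during a time interval of length $\tau$, then either
$|\phi-\phi_-(h_0)|+|\dot\phi|<r/2$ at some moment of the interval, or $h_0=h_c$ and
$|\phi-p|<s$ outside a set of times of measure $s\tau$.} For the constant load $h_0$, the
energy strictly decreases along every nonconstant orbit. Fix open neighborhoods of the
equilibria. By compactness, a fixed amount of energy is lost in the unit of time which
follows any moment spent outside them. The total time spent outside is therefore
uniformly bounded. The only equilibria are $\phi_-(h_0)$ and, when $h_0=h_c$, the point
$p$. So the claim holds for the constant load, with room to spare, once $\tau$ is large.
Continuous dependence on the load over the time $\tau$ then supplies $r'$.

We now look for steady folding of an ordered chain. Let both fields depend only on
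$y=\gamma(vt-x)$, with $0<v<1$ and $\gamma=(1-v^2)^{-1/2}$. With $c=\gamma v\in(0,\infty)$,
\begin{equation}
 \theta''=\alpha c\,\theta'+g(\phi)\sin\theta,\qquad
 mc^2\phi''+\beta c\,\phi'=-W_\phi(\phi,h(\theta)). \label{tw}
\end{equation}
A \emph{folding wave} is an orbit which joins the rest point $(\theta,\phi)=(0,1)$ at
$y=-\infty$ to the rest point $(2\pi,-1)$ at $y=+\infty$. Our first result needs no small
parameter.

\medskip\noindent
(I) \emph{If $\lambda_c<\lambda<1$, then for all $m,\beta>0$ and $\alpha\ge0$ there is a
folding wave with $\theta'>0$ everywhere. Its velocity satisfies}
\begin{equation}
 0<\gamma v\le c_1\equiv\frac{32\lambda^2}{3\beta B\sqrt{g(b)}},\qquad
 \alpha\gamma v\le\frac{\Delta E}{4\sqrt{1-\lambda}}. \label{speed}
\end{equation}
\emph{If $\lambda\le\lambda_c$ and $\beta^2>4m[8\varepsilon(1-b)+4\lambda]$, there is no
folding wave. If $\lambda<\lambda_c$, then for any $m,\beta>0$ there is none once $\alpha$
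is large enough.}
\medskip

The linearization of (\ref{tw}) at $(0,1)$ decouples. Both $\phi$ directions are stable,
and the $\theta$ equation is a saddle. So there is just one orbit which leaves this point
with $\theta$ increasing, and it depends continuously on $c$. Along it,
\begin{equation}
 \tfrac12\theta'^2=g(\phi)(1-\cos\theta)+\mathcal E
 +c\int_{-\infty}^y(\alpha\theta'^2+\beta\phi'^2)\,dy,\qquad
 \mathcal E=\tfrac12mc^2\phi'^2+V(\phi)-V(1), \label{en}
\end{equation}
as one checks by differentiation. While $\theta'>0$ we may also write
\begin{equation}
 \frac{d}{d\theta}\left(\tfrac12\theta'^2\right)=g(\phi)\sin\theta+\alpha c\,\theta'.
 \label{dth}
\end{equation}
By (a) and Gronwall's inequality, $\theta'$ is then bounded on $0<\theta<2\pi$, uniformly
for bounded $c$.

Say that the orbit \emph{returns} if $\theta'$ vanishes before $\theta$ reaches $2\pi$.
Say that it \emph{overshoots} if it reaches $2\pi$ at finite $y$ without returning. The
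planes $\{\theta=\pi,\theta'=0\}$ and $\{\theta=2\pi,\theta'=0\}$ are invariant, so the
orbit never meets them, and $g\ge1-\lambda>0$. At a first return we therefore have
$\pi<\theta<2\pi$ and $\theta''<0$, and at an overshoot we have $\theta'>0$. Both events
are transversal. They define two disjoint open sets of values of $c$.

An orbit which does neither is a folding wave. Indeed, $\theta$ increases to a limit.
The limit exceeds $\pi$, since $\theta''>0$ on $(0,\pi)$. As $\theta''$ is bounded,
$\theta'\to0$. The limit must then be $2\pi$, for otherwise $\theta''$ would eventually
stay below a negative constant. By (\ref{en}), $\int\phi'^2dy$ is finite. Since $\phi''$
and $\phi'''$ are bounded, $\phi'$ and $\phi''$ tend to zero, and $\phi$ tends to a zero
$\phi_\infty$ of $V'$. The field $\phi$ is not constant, so (\ref{en}) gives
$V(\phi_\infty)<V(1)$. This leaves only $\phi_\infty=-1$. Since $(0,\infty)$ is
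connected, it remains to show that both open sets are nonempty.

Fast orbits overshoot. As long as $\theta<2\pi$ and $\mathcal E<B$, the field stays in the
well $b<\phi<\sqrt2$, where $\mathcal E\ge0$. Then (\ref{en}) gives
$\theta'\ge2\sqrt{g(b)}\sin(\theta/2)>0$. Also
$\mathcal E'=-\beta c\phi'^2-h\phi\phi'\le h^2/(2\beta c)$, and $h=4\lambda\sin^2(\theta/2)$.
Hence
\[
 \mathcal E\le\frac1{2\beta c}\int_0^{2\pi}
 \frac{16\lambda^2\sin^4(\theta/2)}{2\sqrt{g(b)}\sin(\theta/2)}\,d\theta
 =\frac{32\lambda^2}{3\beta c\sqrt{g(b)}} .
\]
For $c>c_1$ this is less than $B$. The orbit can then neither return nor fold, so it
overshoots.

Slow orbits return. Suppose that this fails along a sequence $c\to0$. In the physical
time $t=y/c$ we have $|\dot\theta|+|\dot h|\le Cc$. Since $4\lambda>h_c$, there is
$\theta_c\in(0,\pi)$ with $h(\theta_c)=h_c$. Regard $\phi$ as a function of $\theta$. For
fixed $\theta<\theta_c$, property (b) with $\bar h=h$ gives $\phi\to\phi_+(h(\theta))$.
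For fixed $\theta>\theta_c$, choose $\theta_1$ between $\theta_c$ and $\min(\theta,\pi)$.
By (c), the site comes within $r$ of the branch $\phi_-$ in a bounded time after the angle
passes $\theta_1$. The angle needs a time at least $(\theta-\theta_1)/(Cc)$ to reach
$\theta$, so (b) gives $\phi\to\phi_-(h(\theta))$. Integrate (\ref{dth}), using
$dh=2\lambda\sin\theta\,d\theta$ and dominated convergence:
\[
 0\le\lim_{\theta\uparrow2\pi}\tfrac12\theta'^2
 =\lambda\int_0^{2\pi}\phi^2\sin\theta\,d\theta+O(c)\;\longrightarrow\;-F_* .
\]
This contradicts (\ref{F}), and existence is proved.

Up to the reflection $\theta\to-\theta$, every folding wave is one of the orbits just
described. On its first passage through $(0,\pi)$, (\ref{dth}) gives
$\theta'\ge2\sqrt{1-\lambda}\sin(\theta/2)$, so that $\int\theta'^2dy\ge4\sqrt{1-\lambda}$.
At $y=\infty$, (\ref{en}) reads $c\int(\alpha\theta'^2+\beta\phi'^2)dy=\Delta E$. The
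second bound in (\ref{speed}) follows. Moreover, (\ref{en}) and (a) bound $|\theta'|$
independently of $\alpha$, so $|\dot h|\le C/\alpha$. If $4\lambda<h_c$ and $\alpha$ is
large, (b) keeps $\phi$ near $\phi_+>0$ forever, and no folding wave exists.

Finally, let $\lambda\le\lambda_c$ in the overdamped case. With
$\chi=\phi+(2m/\beta)\dot\phi$, equation (\ref{ph}) becomes
\[
 \dot\phi=\frac{\beta}{2m}(\chi-\phi),\qquad
 \dot\chi=\frac{\beta}{2m}(\phi-\chi)-\frac2\beta W_\phi(\phi,h).
\]
For small $s>0$ our hypothesis gives $\beta^2\ge4mW_{\phi\phi}$ on $[p,1+s]$, so
$\dot\chi$ is nondecreasing in $\phi$ there. Also $W_\phi(p,h)=p(h-h_c)\le0$ and
$W_\phi(1+s,h)>0$. The square $[p,1+s]^2$ is therefore invariant under every load
$h(t)\in[0,4\lambda]$. No motion of $\theta$ can fold a site which starts near rest at
$\phi=1$. This completes the proof of (I).

The simulations of \cite{CB1} have $\varepsilon=1$, $b=1/2$ and $\lambda=100/101$. Here
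$4p^3=p^2+1$, so $p\approx0.725$ and $\lambda_c\approx0.147$. Thus (I) covers their
parameters, both for $\Gamma_\theta=0.1$ and for $\Gamma_\theta=0$.

We turn next to the initial value problem, and to disordered chains. We work at weak
coupling. Fix $\alpha>0$ and $\lambda>\lambda_c$, and replace
$\varepsilon,\lambda,m,\beta$ by $\eta\varepsilon,\eta\lambda,\eta m,\eta\beta$ with
$\eta$ small. Equation (\ref{ph}) is unchanged, so the conformation remains fully
nonlinear. In (\ref{th}) we now have $g=1+\eta\lambda(\phi^2-1)$, and we write that
equation as
\begin{equation}
 \theta_{tt}+\alpha\theta_t-\theta_{xx}+G'(\theta)=f,\qquad
 f=\tfrac\eta2\left[\phi_-(h(\theta))^2-\phi^2\right]h'(\theta), \label{forced}
\end{equation}
where $G'(\theta)=g(\phi_-(h(\theta)))\sin\theta$ and $G(0)=0$.

Let $K(z)$ be the static kink of the folded chain, given by $K'=-\sqrt{2G(K)}$ and
$K(0)=\pi$. Since $G=(1-\cos\theta)(1+O(\eta h))$, a quadrature gives
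$K(z)=4\arctan e^{-z+O(\eta)}$ uniformly in $z$. Put $H=h(K)$ and $\Phi=\phi_-(H)$. Then
$K',K''=O(e^{-|z|})$ and $H',\Phi',\Phi''=O(e^{-2|z|})$. Let $z_c>0$ solve $H(z_c)=h_c$,
and define
\begin{equation}
 k(z)=\tfrac12\left[\Phi^2-\phi_+(H)^2\right]|H'|,\qquad z\ge z_c. \label{k}
\end{equation}
This will be the pull on the kink of an unfolded site at distance $z$ ahead of it. Its
integral is $F_*$. By (\ref{gap}), $k/K^4$ is a positive continuous function of
$(K,\eta)$ on a compact set which includes $K=0$. So $k$ is comparable to $e^{-4z}$ and
$\ln k$ is uniformly continuous, uniformly for small $\eta$.

Let $U\subset(z_c+1,\infty)$ be any measurable set of unfolded sites. Consider the state
at rest with $\theta=K(x)$, with $\phi=\phi_+(H(x))$ on $U$, and with $\phi=\Phi(x)$
elsewhere. We allow any initial data within $\eta$ of this state, measured in
$H^1\times L^2$ for $(\theta,\theta_t)$ and in the supremum norm for $(\phi,\phi_t)$. For
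a tolerance $\sigma\in(0,1)$ define
\begin{equation}
 F^-(\xi)=\int_{U\cap(\xi+z_c+\sigma,\infty)}k(x-\xi)\,dx,\qquad
 F^+(\xi)=F^-(\xi)+C_1\left|U\cap[\xi+z_c-\sigma,\xi+z_c+\sigma]\right|, \label{Fpm}
\end{equation}
where $C_1$ does not depend on $\sigma$, $\eta$ or $U$. As $\sigma\to0$ both tend to the
total pull $F(\xi)$ of the unfolded sites on a kink at $\xi$.

\medskip\noindent
(II) \emph{For every $\sigma$ there is $\eta_0>0$ such that the following holds for all
$\eta<\eta_0$, all $U$ and all such initial data. For all $t\ge0$ the field $\theta$ stays
within $O(\eta)$ of a kink $K(x-Q(t))$ in $H^1$, and $Q$ never retreats by more than
$O(\eta)$. Almost every site folds, in the sense that $\phi(x,t)$ eventually stays within
$O(\eta)$ of $\Phi(x-Q(t))$. For $X\ge1$, the first time $T(X)\le\infty$ at which $Q=X$
satisfies}
\begin{equation}
 (1-\sigma)\int_0^{X-\sigma}\frac{d\xi}{F^+(\xi)}\le\frac{\eta\,T(X)}{8\alpha}
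 \le(1+\sigma)\int_0^{X+\sigma}\frac{d\xi}{F^-(\xi)} . \label{law}
\end{equation}
\medskip

The difficulty is that the force can be arbitrarily small inside a long folded stretch.
The errors must therefore be small relative to the force, and not merely small in $\eta$.
In what follows no constant depends on $\eta$, on $U$ or on time.

The solution exists for all time. The nonlinear terms are locally Lipschitz in the norms
above, $\phi$ is bounded by (a), and the source in the wave equation then grows at most
linearly in $\theta-K$. While $\theta$ is near a kink, the implicit function theorem
fixes $Q(t)$ through
\[
 z=x-Q,\qquad\theta=K(z)+u,\qquad\int K'(z)\,u\,dx=0 .
\]
Put $w=\phi-\Phi(z)$, $n^2=\|u\|_{H^1}^2+\|\theta_t\|_2^2$ and $P=-\int K'\theta_t\,dx$.
Differentiating the constraint gives
\begin{equation}
 P=\|K'\|_2^2\,\dot Q+O(n^2),\qquad|\dot Q|\le C\|\theta_t\|_2 . \label{P}
\end{equation}
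The operator $\mathcal L=-\partial_z^2+G''(K)$ annihilates $K'$. It is an $O(\eta)$
perturbation of $-\partial_z^2+1-2\,\mathrm{sech}^2z$, whose spectrum consists of a
simple eigenvalue $0$ and $[1,\infty)$. It is therefore coercive in $H^1$ on functions
orthogonal to $K'$. For small $\nu>0$ and small $n$, the functional
\[
 I=\int\left[\tfrac12\theta_t^2+\tfrac12u_x^2+G(K+u)-G(K)-G'(K)u
 +\nu\left(u\theta_t+\tfrac\alpha2u^2\right)\right]dx
\]
is thus comparable to $n^2$. Its part without $\nu$ is the energy of (\ref{forced})
minus a constant. Using $u_t=\theta_t+\dot QK'$, we find
\begin{align}
 \dot I&=-(\alpha-\nu)\|\theta_t\|_2^2-\nu\dot QP-\nu\langle u,\mathcal Lu\rangle
 +\int f(\theta_t+\nu u)\,dx+O(n^3)\nonumber\\
 &\le-n^2/C+C\|f\|_2^2. \label{I}
\end{align}
By (a), $\|f\|_2\le C\eta\|\sin\theta\|_2\le C\eta$ while $n$ is small. Hence $n$ and
$\dot Q$ are $O(\eta)$ for all time. Also $Q(0)=O(\eta)$.

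Next we sort the sites. Let $\bar Q(t)=\max_{s\le t}Q(s)$, and fix a small $\kappa>0$.
It will be chosen after $\sigma$ and before $\eta$, and constants may depend on it unless
we say otherwise. For the moment we work on a time interval starting at $0$ on which
\begin{equation}
 \bar Q-Q\le\kappa. \label{boot}
\end{equation}
Apply (b) with $\bar h=H(x-Q(t))$, for which $J\le Cn$. The effect of the past is measured by
\[
 N(t)=n(t)+\eta e^{-\omega t}+\int_0^te^{-\omega(t-s)}n(s)\,ds=O(\eta).
\]
A site is \emph{captured} from the first time $t_x$ at which $|w|+|\phi_t|\le r$. Sites
outside $U$ are captured from the start. Let $\rho(x,t)=e^{-\omega(t-t_x)}$ for captured
sites of $U$, and $\rho=0$ for all other sites. A site of $U$ is \emph{far} if
$x-\bar Q>z_c+\kappa$. By (b),
\begin{equation}
 |w|+|\phi_t|\le C(N+\rho)\ \ \text{(captured)},\qquad
 |\phi-\phi_+(H)|+|\phi_t|\le CN\ \ \text{(far)}. \label{classes}
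\end{equation}
In particular, far sites are not captured.

Every site of $U$ with $x-\bar Q<z_c-\kappa$ is captured. At some earlier time it had
$z=z_c-\kappa$, and during the preceding time $\tau$ its load was within $O(\eta)$ of
$H(z_c-\kappa)>h_c$, so (c) applies. The sites which are neither captured nor far will be
called \emph{critical}. They satisfy $|x-\bar Q-z_c|\le\kappa$, and so
$z_c-\kappa\le z\le z_c+2\kappa$ by (\ref{boot}).

Let $U_t$ be the set of far and critical sites, and put
\[
 \mu=\int_{U_t}e^{-4z}dx,\qquad S=\int\rho\,dx,\qquad
 F_{\rm far}=\int_{\rm far}k(z)\,dx .
\]
Let $M$ be the measure of the critical set. Then $\mu\le C(F_{\rm far}+M)$. We also have
\begin{equation}
 \int_{U_t}e^{-2z}dx\le\sqrt\mu. \label{bath}
\end{equation}
Indeed, if $\Sigma$ is the image of $U_t$ under $s=e^{-2z}$, the left side is
$|\Sigma|/2$, while $\mu=\frac12\int_\Sigma s\,ds\ge|\Sigma|^2/4$.

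Fix times $t_1<t_2$, and let $\Delta Q$ and $\Delta\bar Q$ be the increments between
them. The sites of $U$ which are critical or become captured during $[t_1,t_2]$ lie in an
interval of length $\Delta\bar Q+2\kappa$. Applied to unit time intervals, this shows
that $S\le C$. Applied to $[t_1,t_2]$, it then gives
\begin{equation}
 \int_{t_1}^{t_2}S\,dt\le C(1+\Delta\bar Q). \label{S}
\end{equation}
By (\ref{classes}) and (\ref{gap}), the bracket in $f$ is $O(N+\rho)$ on captured sites
and $O(N+e^{-2z})$ on $U_t$. So $\|f\|_2^2\le C\eta^2(N^2+\mu+S)$. Young's inequality and
$n=O(\eta)$ give $\int_{t_1}^{t_2}N^2\le C\eta^2+C\int_{t_1}^{t_2}n^2$. We integrate
(\ref{I}) and absorb the term $\eta^2\int N^2$, to obtain
\begin{equation}
 \int_{t_1}^{t_2}N^2dt\le C\eta^2\left(1+\Delta\bar Q+\int_{t_1}^{t_2}\mu\,dt\right).
 \label{N2}
\end{equation}
Thus the square of the deformation is controlled by the force itself.

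To obtain the motion of $Q$, we project both field equations on the translation mode
$(K',\Phi')$. From (\ref{forced}), (\ref{P}) and $\mathcal LK'=0$,
\[
 \dot P+\alpha\|K'\|_2^2\,\dot Q=-\int K'f\,dx+O(n^2).
\]
For $Y=\int\Phi'(z)(m\phi_t+\beta w)\,dx$, which is bounded, (\ref{ph}) gives
\[
 \dot Y=\beta\|\Phi'\|_2^2\,\dot Q-\int\Phi'W_\phi(\phi,h(\theta))\,dx
 -\dot Q\int\Phi''(m\phi_t+\beta w)\,dx .
\]
The last integral is $O(N+S+\sqrt\mu)$, by (\ref{classes}) and (\ref{bath}). Put
$\Gamma=\alpha\|K'\|_2^2+\eta\beta\|\Phi'\|_2^2=8\alpha+O(\eta)$. The two equations
combine into
\begin{gather}
 \Gamma\dot Q+\frac d{dt}(P-\eta Y)=\eta\int R\,dx+O(N^2+\eta^2\mu+\eta S), \label{mod}\\
 R=\tfrac12\left[\phi^2-\phi_-(h(\theta))^2\right]h'(\theta)K'
 +\Phi'W_\phi(\phi,h(\theta)).\nonumber
\end{gather}
Expansion about $\theta=K$ gives
\begin{gather*}
 R=R_0+u\left[\tfrac12(\phi^2-\Phi^2)h''(K)K'+\Phi'h'(K)\,w\right]+O(e^{-|z|}u^2),\\
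 R_0(z,\phi)=\tfrac12(\phi^2-\Phi^2)H'+\Phi'W_\phi(\phi,H).
\end{gather*}
Now $R_0$ vanishes to second order at $\phi=\Phi$. Its $\phi$ derivative there is
$\Phi H'+\Phi'W_{\phi\phi}$, which is the $z$ derivative of $W_\phi(\Phi,H)=0$. Also
$R_0(z,\phi_+(H))=k(z)$. Consequently
\[
 R=\begin{cases}
 O\big(e^{-|z|}(N+\rho)^2\big)&\text{on captured sites},\\
 k(z)+O(Ne^{-2z}+N^2e^{-z})&\text{on far sites},\\
 R_0+O(N)&\text{on critical sites}.
 \end{cases}
\]
By (\ref{bath}), these errors contribute $O(\eta N\sqrt\mu+\eta N^2+\eta S)$ to
(\ref{mod}), which is within the error already present. Integrating (\ref{mod}) with the
help of (\ref{S}) and (\ref{N2}), we find
\begin{equation}
 \Gamma\Delta Q=\eta\int_{t_1}^{t_2}\left[F_{\rm far}+\int_{\rm crit}R_0\,dx
 +O(\eta\mu)\right]dt+O\big(\eta(1+\Delta\bar Q)\big). \label{int}
\end{equation}

A critical site may oscillate, and its contribution has no definite sign at a given
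instant. On average, however, it pulls the kink forward. We have
$R_0(z_c,p)=k(z_c)>0$, and $R_0$ is bounded and continuous. Apply (c) with $h_0=h_c$ and
$s$ small, and then take $\kappa$ small. A site which stays critical for a time $\tau$ is
not captured, so the second alternative of (c) holds, and its average of $R_0$ over that
time is at least $k(z_c)/2$. Each site is critical during a single time interval. We cut
the part of this interval inside $[t_1,t_2]$ into pieces of length $\tau$ and one
remainder. The remainders of all sites contribute $O(\tau(1+\Delta\bar Q))$ to the double
integral of $R_0$. For small $\eta$ the term $O(\eta\mu)$ in (\ref{int}) can now be
absorbed, and we obtain
\begin{align}
 \Gamma\Delta Q&\ge\eta\int_{t_1}^{t_2}\left[(1-\kappa)F_{\rm far}+M/C_1\right]dt
 -C\eta(1+\Delta\bar Q), \label{low}\\
 \Gamma\Delta Q&\le\eta\int_{t_1}^{t_2}\left[(1+\kappa)F_{\rm far}+C_1M\right]dt
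 +C\eta(1+\Delta\bar Q). \label{up}
\end{align}
Here $C_1\ge2\sup k$ depends only on bounds for $R_0$ and $k(z_c)$, and not on $\kappa$.

These two inequalities contain (II). Given $t_2$, choose $t_1\le t_2$ with
$Q(t_1)=\bar Q(t_2)$. Then $\Delta\bar Q=0$, and (\ref{low}) gives
$\bar Q-Q\le C\eta$. For small $\eta$ this is stronger than (\ref{boot}), which therefore
holds for all time. If $\bar Q$ is unbounded, every site is captured. If it is bounded,
(\ref{low}) gives $\int_0^\infty\mu\,dt<\infty$, so the sites which are never captured
have measure zero. By (\ref{classes}), captured sites fold in the stated sense.

For the travel time, take $\kappa<\sigma/3$, and put $T_0=0$ and $T_j=T(j\kappa)$. Let
$t\in[T_j,T_{j+1}]$ and $\xi\in[j\kappa,(j+1)\kappa]$, so that $|Q(t)-\xi|\le2\kappa$.
Every site of $U$ beyond $\xi+z_c+\sigma$ is far, and for such sites $k(x-Q)/k(x-\xi)$ is
uniformly close to $1$ when $\kappa$ is small. Every other site of $U_t$ lies within
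$\sigma$ of $\xi+z_c$. The integrand in (\ref{low}) is thus at least $F^-(\xi)$, and the
integrand in (\ref{up}) is at most $F^+(\xi)$, up to factors which tend to $1$ with
$\kappa\to0$. Over the whole step $\Delta Q$ and $\Delta\bar Q$ equal $\kappa+O(\eta)$.
Taking first $\kappa$ and then $\eta$ small, we get
\[
 \frac{(1-\sigma)\kappa}{F^+(\xi)}\le\frac{\eta(T_{j+1}-T_j)}{8\alpha}
 \le\frac{(1+\sigma)\kappa}{F^-(\xi)} .
\]
If a step is never completed, (\ref{low}) with $t_2\to\infty$ forces $F^-=0$ on it, so the
bounds remain valid. Averaging over $\xi$ and summing over $j$ gives (\ref{law}). This
completes the proof of (II).

In an ordered chain $U$ is a half line, and $F^\pm=F_*+O(\sigma)$ for large $\xi$. In the
unscaled parameters, the mean velocity at weak coupling is then
\begin{equation}
 v=\frac{\varepsilon\left[16b-(3p-b)^4\right]}{24\,\Gamma_\theta}\,(1+o(1)). \label{v}
\end{equation}
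The kink is driven by $F_*$, and not by the full energy $\Delta E$. For $b=1/2$ we have
$F_*\approx0.038\,\varepsilon$, about $1.4\%$ of $\Delta E$. The rest is dissipated
locally as each site drops from one branch to the other.

Now let the initial conformation be random. Divide the chain ahead of the kink into cells
of length $a$. Let each cell be already folded with probability $q\in(0,1)$, and belong
to $U$ otherwise, independently of the other cells. Put $\zeta=\ln(1/q)/(4a)$.

\medskip\noindent
(III) \emph{For all sufficiently small $\eta$, almost surely the kink runs to infinity
and folds the whole chain. If $qe^{4a}<1$, the lower and upper limits of $Q(t)/t$ are
positive, and as $\eta\to0$ both are equal to}
\begin{equation}
 \frac{\eta}{8\alpha}\,\langle1/F\rangle^{-1}(1+o(1)), \label{harm}
\end{equation}
\emph{where $F$ is evaluated at $\eta=0$ and the average is over the disorder and the
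position within a cell. If $qe^{4a}\ge1$, then $Q(t)/t\to0$ and $\ln Q(t)/\ln t\to\zeta$.}
\medskip

To prove this, take $\sigma<a/3$, and let $\ell_j\ge0$ be the number of consecutive folded
cells starting with cell $j$. This is a stationary ergodic sequence with
$\Pr(\ell_j\ge i)=q^i$. Suppose that $\xi+z_c$ lies in cell $j$. The next unfolded cell
alone gives $F^-(\xi)\ge e^{-4a\ell_{j+1}}/C$. If $\xi+z_c$ lies in the middle third of
the cell, then also $F^+(\xi)\le Ce^{-4a\ell_j}$. By (\ref{law}), $T(X)$ is finite, and
for large $X$ the quantity $\eta T(X)$ lies between constant multiples of sums
\[
 Z_i=\sum_{j\le i}e^{4a\ell_j},\qquad i=X/a+O(1).
\]
By the ergodic theorem, $Z_i/i$ tends to $(1-q)\sum_{j\ge0}(qe^{4a})^j$. This is finite
exactly when $qe^{4a}<1$. In that case we apply the ergodic theorem to the two sides of
(\ref{law}), and let $\eta\to0$ and then $\sigma\to0$. The functions $1/F^\pm$ are
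dominated by $Ce^{4a\ell_{j+1}}$, and (\ref{harm}) follows.

If $qe^{4a}\ge1$, then $T(X)/X\to\infty$ and $\zeta\le1$. For $0<\zeta'<\zeta$ we have
$Z_i^{\zeta'}\le\sum_{j\le i}e^{4a\zeta'\ell_j}=O(i)$, again by the ergodic theorem. In the
other direction, the longest run in $i$ independent trials satisfies
$\max_{j\le i}\ell_j/\ln i\to1/\ln(1/q)$ almost surely \cite{ER}. This gives
$Z_i\ge i^{1/\zeta-o(1)}$. Hence $\ln T(X)/\ln X\to1/\zeta$. Since
$T(\bar Q(t))\le t\le T(\bar Q(t)+1)$ and $\bar Q-Q=O(\eta)$, (III) is proved.

By Jensen's inequality $\langle1/F\rangle^{-1}\le(1-q)F_*$, so to leading order disorder
slows the kink at least in proportion to the energy it removes. The loss of the velocity
has a different cause. A folded stretch of length $d$ takes a time of order $e^{4d}/\eta$
to cross, and rare long stretches dominate the total. The same competition of
exponentials is familiar from random walks in random environments and from trap models
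\cite{Solomon,Bouchaud}. For $q=1/2$ the critical cell length is
$a=(\ln2)/4\approx0.17$, in units of the kink width.

We have shown that soliton mediated folding is an exact property of the toy model. A
folding wave exists above the threshold (\ref{lc}) at any strength of the coupling. At
weak coupling a kink folds an arbitrarily disordered chain, and it keeps a positive
velocity in a random chain only when the disorder is fine enough. Some questions remain
open. We have not proved that the wave of (I) is unique or stable at strong coupling, and
we have not excluded waves below $\lambda_c$ when both fields are lightly damped. Results
(II) and (III) require weak coupling and $\Gamma_\theta>0$, so they neither cover nor
contradict the disordered run of \cite{CB1}, which had strong coupling and
$\Gamma_\theta=0$. All our statements concern the continuum model at zero temperature.

\end{document}
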